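\documentclass[a4paper,leqno]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T^2}
\newcommand{\D}{\mathcal D}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title{Anomalous dissipation of enstrophy for stochastic filtered\\ 2D Navier-Stokes equations with large-scale damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ekman friction is known to rule out anomalous dissipation of enstrophy in the stationary regime of the stochastic 2D Navier-Stokes equations. For the equations with a filtered advecting velocity, we prove that the anomaly does occur when the friction fades at small scales. The forcing is smooth, and all parameters except the viscosity are fixed. For a spectral cut-off at any wave number, a nondegenerate noise of any strength, and a damping rate $g(|k|)$ that does not start to decay too early, the anomaly occurs if and only if $\int^\infty g(r)\,dr/r<\infty$. In that case the mean enstrophy is of order $\log(1/\nu)$. For the Navier-Stokes-$\alpha$ equations with damping $(-\Delta)^{-\theta}$, $0<\theta<1$, we prove the anomaly for a class of finite dimensional noises. The problem without filter remains open.
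\end{abstract}
\noindent
{\bf MSC2020}: 60H15, 76F02, 35Q35, 37H15.\\
{\bf Keywords}: Anomalous dissipation, enstrophy cascade, invariant measures, Lyapunov exponents.

\section{Introduction}
We study the stationary regime of a two dimensional incompressible fluid in a periodic box, stirred by a random force and slowed down by a linear drag. A drag is needed in two dimensions because energy moves to the largest scales, where viscosity is too weak to remove it. In terms of the vorticity $\xi$, our equations are
\begin{equation}\label{eq}
\begin{cases}
d\xi+[u\cdot\nabla\xi+\Gamma\xi-\nu\Delta\xi]\,dt=dw&\\
u=\nabla^\perp\Delta^{-1}m(\Lambda)\xi&
\end{cases}
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$, $\Gamma=g(\Lambda)$, and $w$ is a spatially smooth Wiener process. A constant $g$ gives Ekman friction. Simulations often use the hypofriction $g(r)=\gamma r^{-2\theta}$ instead.

The multiplier $m$ is a filter. The choice $m\equiv1$ gives the Navier-Stokes equations. A decaying $m$ gives the Kelvin-filtered equations of \cite{FHT}, and $m(r)=(1+\alpha^2r^2)^{-1}$ gives the Navier-Stokes-$\alpha$ model. For every filter the vorticity is transported, at all scales, by the velocity it generates. The nonlinear term conserves an energy and every integral $\int F(\xi)\,dx$.

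In the stationary regime the enstrophy input $Q$ is shared between the drag and the viscosity:
\[
 Q=\E\langle\Gamma\xi,\xi\rangle+\chi^\nu,\qquad \chi^\nu=\nu\,\E\|\nabla\xi\|_{L^2}^2 .
\]
Kraichnan's theory \cite{Kr} rests on the anomalous dissipation of enstrophy,
\begin{equation}\label{AD}
 \liminf_{\nu\to0}\chi^\nu>0 .
\end{equation}
If $g>0$ this can only be a nonlinear effect, since $\chi^\nu\to0$ when the transport term is dropped. For the Navier-Stokes equations with Ekman friction, \eqref{AD} is false. Bernard \cite{Ber} predicted this, Constantin and Ramos \cite{CR} proved it for deterministic forces, and Bessaih and Ferrario \cite{BF} proved it for white noise, answering a question of Kupiainen \cite{Ku}.

This leaves the dampings that fade at small scales. For hypofriction, Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW} showed that, under a compactness assumption, \eqref{AD} is equivalent to the flux laws of the direct cascade; see also \cite{Dud}. Whether \eqref{AD} holds was left open. With a fixed smooth random force, dissipation anomalies are known for the Burgers equation \cite{BK} and for a shell model \cite{FGV}, and the corresponding cascade is known for passive scalars \cite{BBP1,BBP2}. We know of no published proof of \eqref{AD} for an equation of the form \eqref{eq} with $g>0$.

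We shall prove \eqref{AD} in two settings. In the first, $m$ is the sharp cut-off at an arbitrary wave number $N$. The noise acts on the modes $|k|\le N$ and on at least one other mode, and no smallness is assumed. There is a number $K_0$ such that, for every regular nonincreasing $g$ with $g(1)=\gamma$ and $g(K_0)\ge\gamma/2$,
\[
 \text{\eqref{AD} holds if and only if}\quad\int_1^\infty g(r)\frac{dr}r<\infty
\]
(Theorem \ref{main}). Thus Ekman friction is a borderline case: for $\Gamma=\gamma(-\Delta)^{-\theta}$ there is no anomaly at $\theta=0$, and there is one for every small $\theta>0$. When the anomaly occurs, the enstrophy grows like $\log(1/\nu)$, as a $k^{-3}$ energy spectrum requires. Moreover the enstrophy flux stays positive up to the wave number $\nu^{-1/2}$, within a logarithmic factor.

In the second setting (Theorem \ref{alpha}) every mode may contribute to the velocity. It includes the Navier-Stokes-$\alpha$ model with any hypofriction exponent $\theta\in(0,1)$. Here the noise is a large-scale part of arbitrary strength plus a weak small-scale part. Both proofs use the filter in an essential way, and we do not obtain \eqref{AD} for $m\equiv1$.

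The argument has three parts. First, the flow stretches wave vectors exponentially. As in \cite{BBP1}, this comes from a theorem of Ledrappier \cite{Led}. In place of the strong Feller property used there, we use a change of measure on the low modes, in the manner of \cite{EMS}. Second, a fine perturbation of the vorticity reaches the viscous scale before the drag absorbs it. The passage from stretching to the decay of negative Sobolev norms by pseudodifferential operators follows an idea of \cite{BFP}. Third, the vorticity is active, so the response of the flow might cancel what the noise injects. We show that it cannot.

Section 2 fixes the notation and the hypotheses, and contains the deterministic estimates on the transport term. Section 3 collects the balance laws and the bounds that are uniform in the viscosity. Section 4 treats the limit $\nu\to0$ for the sharp cut-off, and Section 5 treats the Navier-Stokes-$\alpha$ equations.

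\section{Notations and hypotheses}
We work on $\T=\mathbb R^2/(2\pi\mathbb Z)^2$ with normalized Lebesgue measure. We set $e_k=e^{ik\cdot x}$ and $k^\perp=(-k_2,k_1)$ for $k\in\mathbb Z^2_0=\mathbb Z^2\setminus\{0\}$. The space $H^a$ consists of the $f=\sum_{k\in\mathbb Z_0^2}f_ke_k$ with
\[
 \|f\|_a^2=\sum|k|^{2a}|f_k|^2<\infty .
\]
Its scalar product is $\langle\cdot,\cdot\rangle_a$, and we omit the index when $a=0$. Solutions of linear equations may be complex valued. Let $P_K$ be the projection on the modes $|k|\le K$. We fix $N\ge1$ and write $P=P_N$, $P^\perp=I-P$. Velocity fields are real and divergence free, and we put
\[
 |u|_W=\sum|l|\,|u_l| .
\]

The damping is $\Gamma=g(\Lambda)$, where $g\in C^1([1,\infty))$ satisfies
\begin{equation}\label{hg}
 g(1)=\gamma>0,\qquad -2g(r)\le rg'(r)\le0 .
\end{equation}
In particular $\gamma r^{-2}\le g(r)\le\gamma$. For $0\le\nu\le1$ we write
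\[
 \|f\|_\Gamma^2=\langle\Gamma f,f\rangle,\qquad \D(f)=\|f\|_\Gamma^2+\nu\|f\|_1^2 .
\]
The filter $m:[1,\infty)\to[0,1]$ is nonincreasing, with $m(1)>0$. When $m$ is the indicator function of $[1,N]$, we call \eqref{eq} the \emph{truncated system}. Only the velocity is truncated in this system.

The noise is $w=\sum\sqrt{2q_k}\,\beta_ke_k$. The $\beta_k$ are complex Brownian motions for a filtration $(\mathcal F_t)$, with $\E|\beta_k(t)|^2=t$, and they are independent except for the relation $\beta_{-k}=\overline{\beta_k}$. We assume
\begin{equation}\label{hq}
 q_{-k}=q_k,\qquad \sum|k|^nq_k<\infty\ \text{ for all }n,\qquad q_k>0\ \text{ for }|k|\le N,
\end{equation}
and we set $Q=\sum q_k$. Unless we say otherwise, constants depend only on $N$, $\gamma$ and $(q_k)$.

The nonlinear term of \eqref{eq} satisfies
\begin{equation}\label{cons}
 \langle u\cdot\nabla\xi,\xi\rangle=0,\qquad\langle u\cdot\nabla\xi,\Delta^{-1}m(\Lambda)\xi\rangle=0 .
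\end{equation}
We need some further estimates. They all follow from Young's inequality: a matrix whose $(j,k)$ entry is bounded by $c_{j-k}$ has norm at most $\sum c_l$ on $\ell^2$.

\begin{lemma}\label{bil}
For $0<s\le1$ the operator $B_s=s^{-1}(\Lambda^{-s}\,u\cdot\nabla\,\Lambda^s-u\cdot\nabla)$ has norm at most $|u|_W$ on $H^0$. Hence
\begin{equation}\label{neg}
 |\Re\langle u\cdot\nabla f,f\rangle_{-s}|\le s|u|_W\|f\|_{-s}^2 .
\end{equation}
If $u=Pu$ and $\phi$ is a real Fourier multiplier, then
\begin{equation}\label{weight}
 |\Re\langle u\cdot\nabla f,\phi f\rangle|\le C\|u\|\sum_k|k|\max_{|l|\le N,\ l\ne-k}|\phi_{k+l}-\phi_k|\,|f_k|^2 .
\end{equation}
\end{lemma}
\proof We have $u\cdot\nabla e_k=\sum_li(u_l\cdot k)e_{k+l}$ and $u_l\cdot k=u_l\cdot(k+l)$. Moreover
\[
 \Big|\Big(\frac{|k|}{|k+l|}\Big)^s-1\Big|\le\frac{s|l|}{\min(|k|,|k+l|)} .
\]
So the $(k+l,k)$ entry of $B_s$ is at most $|l||u_l|$. Since $u\cdot\nabla$ is skew-symmetric, \eqref{neg} follows. For the same reason the left side of \eqref{weight} is the modulus of $\frac12\sum_{k,l}i(u_l\cdot k)(\phi_{k+l}-\phi_k)f_k\overline{f_{k+l}}$. \qed

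A particle $X_t$ and a wave vector $p_t$ carried by the field $u$ obey
\begin{equation}\label{ray}
 \dot X=u(t,X),\qquad\dot p=-\nabla u(t,X)^Tp .
\end{equation}
Let $L_u=u\cdot\partial_x-(\nabla u^Tp)\cdot\partial_p$ be the generator of this flow. The stretching rate is
\[
 h_u(x,p)=L_u\log|p|=-\,p\cdot\nabla u(x)p/|p|^2 .
\]
By a symbol we mean a real smooth function $a(x,p)$ on $\T\times(\mathbb R^2\setminus\{0\})$ that is homogeneous of degree zero in $p$. We denote by $|a|_*$ its $C^{10}$ norm on $\T\times S^1$. Let $\Op(a)f$ be $\sum_ka(x,k)f_ke_k$ minus its mean, and put $[a](f)=\Re\langle\Op(a)f,f\rangle$.

\begin{lemma}\label{pdo}
(i) $\Op(a)$ and its adjoint are bounded by $C|a|_*$ for each of the norms $\|\cdot\|$, $\|\cdot\|_{\pm1/2}$, $\|\cdot\|_1$ and $\|\cdot\|_\Gamma$.

(ii) The commutator $[u\cdot\nabla,\Op(a)]$ is bounded by $C|a|_*|u|_W$ on $H^0$. If $u=Pu$, then
\begin{align*}
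 \big|\Re\langle[u\cdot\nabla,\Op(a)]f,f\rangle-[L_ua](f)\big|&\le C|a|_*\|u\|\,\|f\|_{-1/2}^2,\\
 \big|\Re\langle B_sf,f\rangle-[h_u](f)\big|&\le C\|u\|\,\|f\|_{-1/2}^2 .
\end{align*}

(iii) If $a\ge1$, then $[a](f)\ge-C(|a|_*)\|f\|_{-1/2}^2$.
\end{lemma}
\proof The $(k+l,k)$ entry of $\Op(a)$ is at most $C|a|_*(1+|l|)^{-10}$. From $k$ to $k+l$, each of the weights in (i) changes by a factor at most $C(1+|l|)$. This proves (i).

Up to a constant function, the commutator maps $e_k$ to
\[
 \Big\{u\cdot\partial_xa(x,k)-\sum_li(u_l\cdot k)e_l\big(a(x,k+l)-a(x,k)\big)\Big\}e_k .
\]
Here $|k||a(x,k+l)-a(x,k)|\le C|a|_*|l|$, and likewise for the derivatives in $x$. If $u=Pu$, Taylor's formula shows that the bracket is $L_ua(x,k)+O(|a|_*\|u\|/|k|)$, again together with its derivatives in $x$. For $B_s$ we use
\[
 s^{-1}\big((|k|/|k+l|)^s-1\big)=-k\cdot l/|k|^2+O(|k|^{-2}),
\]
which is uniform in $s$ and $|l|\le N$. This proves (ii).

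For (iii) let $b=\sqrt a$. Since $b(x,j)-b(x,k)=O(|j-k|/|k|)$, the squared $L^2$ norm of $\sum b(x,k)f_ke_k$ equals $[a](f)+O(\|f\|_{-1/2}^2)$. \qed

The next lemma turns stretching into decay. Let $u=\bar u+u'$, where $\bar u=P\bar u$ is continuous in time and $|u'|_W$ is locally integrable. For $0<\nu\le1$ consider
\begin{equation}\label{lin}
 \partial_t\rho+\pi(u\cdot\nabla\rho)+\Gamma\rho-\nu\Delta\rho=0,\qquad\pi\rho=\rho ,
\end{equation}
where either $\pi=I$, or $\pi=P^\perp$ and $u'=0$. By \eqref{neg},
\begin{equation}\label{crude}
 \frac d{dt}\|\rho\|_{-s}^2\le2s|u|_W\|\rho\|_{-s}^2 .
\end{equation}
Given $T\ge1$, let $a_t(x,p)=\log(|p_T|/|p|)$, where we solve \eqref{ray} with the field $\bar u$, starting from $(x,p)$ at time $t$.

\begin{lemma}\label{path}
Let $T\ge1$, $C_1\ge0$, $0<s\le1/2$ and $f=\Lambda^{-s}\rho$. Then
\begin{multline*}
 e^{-s\,\Xi\int_0^T|u'|_Wdt}\,\|f(T)\|^2\\
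 \le(1+s^{4/3}\,\Xi)\|f(0)\|^2-2s\Big([a_0](f(0))+C_1\|f(0)\|_{-1/2}^2\Big),
\end{multline*}
where, for a constant $C\ge2$ that depends also on $T$ and $C_1$,
\begin{equation}\label{Xi}
 \Xi=C\Big(1+\sup_{[0,T]}\|\bar u\|\Big)^C\exp\Big(C\int_0^T\|\bar u\|\,dt\Big).
\end{equation}
\end{lemma}
\proof Let $\Xi_0$ denote a sufficiently large quantity of the form \eqref{Xi}. We have $\partial_ta_t+L_{\bar u}a_t=-h_{\bar u}$ and $a_T=0$. Gronwall's lemma gives $|a_t|_*\le\Xi_0$. Put
\[
 G=[a_t](f)+C_1(1-t/T)\|f\|_{-1/2}^2,\qquad\Phi=\|f\|^2-2sG,
\]
so that $|G|\le\Xi_0\|f\|^2$. The function $f$ solves
\[
 \partial_tf=-\pi(u\cdot\nabla f+sB_sf)-\Gamma f+\nu\Delta f .
\]
If $\pi=P^\perp$, removing the projection from the transport term adds $P(\bar u\cdot\nabla f)$, whose $H^{1/2}$ norm is at most $C\|\bar u\|\|f\|_{-1/2}$. Lemmas \ref{bil} and \ref{pdo} therefore give
\[
 \Big|\frac d{dt}\|f\|^2+2\D(f)+2s[h_{\bar u}](f)\Big|\le sR,\qquad\big|\dot G+[h_{\bar u}](f)\big|\le R,
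\]
where $R=\Xi_0\big(\D(f)+\|f\|_{-1/2}^2+(s+|u'|_W)\|f\|^2\big)$. Splitting the modes at $|k|=s^{-1/3}$ gives
\[
 \|f\|_{-1/2}^2\le s^{1/3}\|f\|^2+\gamma^{-1}s^{-2/3}\D(f).
\]
The terms with $h_{\bar u}$ cancel in $\dot\Phi$. After enlarging $\Xi_0$ we get
\[
 \dot\Phi\le-(2-s^{1/3}\Xi_0)\D(f)+s\,\Xi_0(s^{1/3}+|u'|_W)\|f\|^2 .
\]
If $s^{1/3}\Xi_0\le1/4$, then $\frac12\|f\|^2\le\Phi\le2\|f\|^2$. Since $\Phi(T)=\|f(T)\|^2$, the claim follows from Gronwall's lemma. If $s^{1/3}\Xi_0>1/4$, then \eqref{crude} bounds the left side of the claim by
\[
 (1+s\Xi_0)\|f(0)\|^2\le\Phi(0)+3s\Xi_0\|f(0)\|^2\le\Phi(0)+12s^{4/3}\Xi_0^2\|f(0)\|^2 .
\]
\qed

\section{The stochastic filtered Navier-Stokes equations}
\begin{theorem}\label{wp}
Let $0<\nu\le1$. For every $\xi(0)\in H^0$, system \eqref{eq} has a pathwise unique solution in $C([0,\infty);H^0)\cap L^2_{loc}(0,\infty;H^1)$. It is a measurable function of $\xi(0)$ and $w$, and it is a Markov process with at least one invariant measure. For any stationary solution, $\|\xi\|$ has all moments and
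\begin{gather}
 \E\,\D(\xi)=Q,\qquad\E\big[\|\xi\|^2\D(\xi)\big]\le3Q\,\E\|\xi\|^2,\label{bal}\\
 \sum\frac{m(|k|)}{|k|^2}\Big(\big(g(|k|)+\nu|k|^2\big)\E|\xi_k|^2-q_k\Big)=0 .\label{balE}
\end{gather}
\end{theorem}
\proof Since $m$ is bounded, $\Gamma$ is bounded and nonnegative, and \eqref{cons} holds, the proofs for the Navier-Stokes equations apply; see \cite[Chapter 2]{KS}. The three relations come from It\^o's formula for $\|\xi\|^2$, $\|\xi\|^4$ and $\sum m(|k|)|k|^{-2}|\xi_k|^2$. \qed

From now on $\mu^\nu$ is any invariant measure, and $\chi^\nu=\nu\int\|\xi\|_1^2\,d\mu^\nu$. We shall not need uniqueness. Stationary solutions are extended to negative times when this is convenient.

In the rest of this section we consider the truncated system. We also allow $\nu=0$, and we allow $\Gamma$ to belong to the set $\mathcal K$ of even Fourier multipliers with values in $[\gamma/2,\gamma]$. This set is compact for pointwise convergence.

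Write $v=P\xi$ and $\zeta=P^\perp\xi$. The velocity depends only on $v$. Given $v$, the equation for $\zeta$ is linear:
\begin{equation}\label{zeta}
 d\zeta+[P^\perp(u\cdot\nabla\zeta)+\Gamma\zeta-\nu\Delta\zeta]\,dt=-P^\perp(u\cdot\nabla v)\,dt+P^\perp dw .
\end{equation}
Let $U_{t,r}$ be the propagator of its homogeneous part on $P^\perp H^0$. The energy identities for this equation and for its adjoint give
\begin{equation}\label{en}
 \|U_{t,r}\rho\|^2+2\int_r^t\D(U_{\tau,r}\rho)\,d\tau=\|\rho\|^2,\qquad
 2\int_0^t\|U_{t,r}^*\rho\|_\Gamma^2\,dr\le\|\rho\|^2 .
\end{equation}
By \eqref{weight}, the norm of $U_{t,r}$ on $H^a$ is at most $\exp(C\int_r^t\|u\|\,d\tau)$ for $|a|\le2$.

\begin{lemma}\label{mom}
The truncated system is well posed in $H^0$ also for $\nu=0$. There is $c>0$ such that, for a deterministic initial datum,
\begin{equation}\label{exp}
 \E\exp\Big(a\int_0^T\|u\|^2dt\Big)\le\exp\big(Ca(T+\|u(0)\|^2)\big),\qquad0\le a\le c .
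\end{equation}
Every moment of a variable of the form \eqref{Xi}, with $\bar u=u$, is bounded in terms of $T$ and $\|u(0)\|$. For stationary solutions it is bounded in terms of $T$. These bounds are uniform in $\nu$ and $\Gamma$.
\end{lemma}
\proof The map $v\mapsto\zeta$ defined by \eqref{zeta} is locally Lipschitz with values in $C([0,T];H^{-1})$. So the equation for $v$ is solved locally by contraction. By \eqref{cons},
\[
 d\|u\|^2\le(C-2c'\|u\|^2)\,dt+dM,\qquad d\langle M\rangle\le C\|u\|^2dt,
\]
where $M$ is a local martingale and $c'=\gamma/(2N^2)$. The variable $\zeta$ does not appear here, so there is no explosion. For small $a$ the process $\exp(aM_t/c'-a\int_0^t\|u\|^2d\tau)$ is a supermartingale, which gives \eqref{exp}. The same inequality bounds the moments of $\sup_{[0,T]}\|u\|$, by the Burkholder-Davis-Gundy inequality. For stationary solutions it gives $\E e^{a\|u\|^2}\le C$ for small $a$, by It\^o's formula. \qed

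\begin{lemma}\label{cont}
Let $\xi^n$ solve the truncated system with parameters $\nu_n,\Gamma_n$. Let $\xi$ solve it with $\nu=0$, $\Gamma\in\mathcal K$ and the same noise. Assume that $\nu_n\to0$, that $\Gamma_n\to\Gamma$ mode by mode, and that the deterministic initial data, all in $H^0$, converge in $H^{-2}$. Then $\xi^n\to\xi$ in $C([0,T];H^{-2})$ in probability.
\end{lemma}
\proof By \eqref{weight}, the difference $\rho=\xi^n-\xi$ satisfies
\[
 \frac d{dt}\|\rho\|_{-2}\le C(\|u^n\|+\|\xi\|)\|\rho\|_{-2}+\|(\Gamma_n-\Gamma)\xi\|+\nu_n\|\xi\| .
\]
We conclude by \eqref{exp} and Gronwall's lemma. \qed

\begin{lemma}\label{gir}
Let $F$ be an adapted process with values in the span of finitely many forced modes. Let $\tilde\xi$ solve the system with $w$ replaced by $\tilde w=w+\int_0^\cdot F\,dt$, and let $\xi$ be the solution with noise $w$ and the same initial datum. Then the relative entropy of the law of $(\tilde\xi,\tilde w)$ with respect to that of $(\xi,w)$ is at most $H=C\,\E\int_0^\infty\|F\|^2dt$, where $C$ depends on the modes involved. In particular, for every measurable set $E$ of paths,
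\begin{equation}\label{ent}
 \mathbb P\big((\tilde\xi,\tilde w)\in E\big)\le\frac{H+\log2}{-\log\mathbb P\big((\xi,w)\in E\big)} .
\end{equation}
\end{lemma}
\proof A standard Brownian motion with an adapted drift $b$ has relative entropy at most $\frac12\E\int_0^\infty|b|^2dt$ with respect to Wiener measure \cite[Proposition 1]{Leh}. We apply this conditionally on the initial datum and on the other components of $w$. Relative entropy does not increase under the solution map. Finally, \eqref{ent} is the usual entropy inequality. \qed

\section{The vanishing viscosity limit}
Throughout this section we deal with the truncated system. We begin with the easier half of the criterion. For constant $g$ it is the analogue of the theorem of \cite{BF}.

\begin{proposition}\label{upper}
For $0<\nu<1$ we have
\[
 \chi^\nu\le C\Big(\int_1^{\nu^{-1/2}}g(r)\frac{dr}r\Big)^{-1}.
\]
\end{proposition}
\proof For $y\ge0$ let
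\[
 \psi(y)=\frac1A\,\frac{g(e^y)}{1+\nu e^{2y}},\qquad\phi(y)=\int_y^\infty\psi(z)\,dz,
\]
where $A$ is chosen so that $\phi(0)=1$. Then $2A\ge\int_1^{\nu^{-1/2}}g\,dr/r$, and
\[
 0\le-\psi'\le4\psi,\qquad\phi(y)\ge1-\frac{\gamma y}A,\qquad\psi(y)+\nu e^{2y}\phi(y)\le\frac{2g(e^y)}A .
\]
Put $y_k=\log|k|+\|u\|^2$, and apply It\^o's formula to $\sum\phi(y_k)|\xi_k|^2$ for a stationary solution. We use \eqref{weight} for the transport term, and the inequality for $d\|u\|^2$ from the proof of Lemma \ref{mom}. The term containing $\phi''$ is nonnegative. So the drift is at least
\begin{multline*}
 2\sum\phi(y_k)\Big(q_k-\big(g(|k|)+\nu|k|^2\big)|\xi_k|^2\Big)\\
 +\big(2c'\|u\|^2-C-C\|u\|\big)\sum\psi(y_k)|\xi_k|^2-\frac CA\|u\|^2,
\end{multline*}
where the last term bounds the cross variation. This is at least
\[
 2Q-2\|\xi\|_\Gamma^2-\frac CA(1+\|\xi\|_\Gamma^2).
\]
The drift has mean zero, so \eqref{bal} gives $\chi^\nu=Q-\E\|\xi\|_\Gamma^2\le C/A$. \qed

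For the converse we first study the inviscid system with a damping that is bounded below.

\begin{proposition}\label{chaos}
There is $\lambda>0$ with the following property. For every $M$ there is $T_M$ such that, if $\nu=0$, $\Gamma\in\mathcal K$, $\|\xi(0)\|\le M$, $X_0\in\T$ and $|p_0|=1$, then
\[
 \E\log|p_T|\ge3\lambda T\qquad\text{for all }T\ge T_M .
\]
\end{proposition}
\proof Let $n_t$ be the line spanned by $p_t$. Then $(\Gamma,\xi(t),X_t,n_t)$ is a Markov process with constant first coordinate, and $\log|p_T|=\int_0^Th_u(X_t,n_t)\,dt$. We claim that
\begin{equation}\label{pos}
 \int h_u(x,n)\,d\hat\mu>0\qquad\text{for every invariant measure $\hat\mu$ of this process.}
\end{equation}

Let us first deduce the proposition. We give $H^0$ the topology of $H^{-2}$, in which its balls are compact. We have $\E\|\xi(t)\|^2\le e^{-\gamma t}\|\xi(0)\|^2+2Q/\gamma$. By Lemma \ref{cont}, the transition semigroup maps bounded continuous functions to functions that are continuous on each ball. Hence the invariant measures form a compact set. The integral in \eqref{pos} is continuous on this set, so it has a minimum $4\lambda>0$. If the proposition failed along a sequence of data and of times $T_j\to\infty$, a limit of the time averages over $[0,T_j]$ would be an invariant measure with integral at most $3\lambda$.

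It is enough to prove \eqref{pos} for ergodic $\hat\mu$, and then $\Gamma$ is constant. Suppose that the integral is nonpositive, and consider the stationary process on the whole time axis.

\emph{Step 1.} Let
\[
 Y_j=\Big(X_j,\ \big(v(j+t)\big)_{t\ge0},\ \big(P^\perp w(j+t)-P^\perp w(j)\big)_{t\ge0}\Big),\qquad j\in\mathbb Z .
\]
Then $Y_{j+1}=\sigma Y_j$ for a measure preserving map $\sigma$ of a Polish space. Moreover $p_{j+1}=A(Y_j)p_j$, where $A$ has values in $SL_2(\mathbb R)$ and $\log\|A\|$ is integrable. Let $\kappa(Y_0)$ be the conditional law of $n_0$ given $Y_0$. We claim that
\begin{equation}\label{equi}
 \kappa(\sigma Y)=A(Y)_*\kappa(Y)\qquad\text{a.s.}
\end{equation}
The top Lyapunov exponent of $A$ is constant by ergodicity. If it is zero, \eqref{equi} is Ledrappier's theorem (\cite{Led}, \cite[Chapter 7]{Via}). This theorem says that, when the extremal exponents of an integrable linear cocycle over a possibly noninvertible map coincide, the disintegration of every invariant measure of the projective cocycle is equivariant. If the exponent is positive, note that $\lim t^{-1}\log|p_t|\le0$ by Birkhoff's theorem. So $n_0$ is the stable Oseledets line, which is an equivariant function of $Y_0$. Again \eqref{equi} holds.

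By \eqref{equi}, the conditional law of $n_0$ given $Y_{-j}$ is $\kappa(Y_0)$ for every $j\ge0$. By \eqref{zeta}, $\xi(0)$ is the sum of a function of $Y_{-j}$ and of $U_{0,-j}\zeta(-j)$. The latter has norm at most $e^{-\gamma j/2}\|\zeta(-j)\|$, which tends to zero in probability. Letting $j\to\infty$, we find that $\kappa(Y_0)$ is the conditional law of $n_0$ given $(\xi(0),Y_0)$.

On the other hand, $Y_0$ is a function of $(\xi(0),X_0)$ and of the future noise, and the future noise is independent of $(\xi(0),X_0,n_0)$. Hence $\kappa(Y_0)=\bar\kappa(\xi(0),X_0)$ a.s., where $\bar\kappa$ is the conditional law of $n_0$ given $(\xi(0),X_0)$.

\emph{Step 2.} Let $\xi_0,\xi_0'\in H^0$ with $P\xi_0=P\xi_0'$, and let $\xi$ start from $\xi_0$. The process $\xi+U_{t,0}(\xi_0'-\xi_0)$ starts from $\xi_0'$ and has the same velocity as $\xi$. It solves the system with the additional force
\[
 F=P\big(u\cdot\nabla U_{t,0}(\xi_0'-\xi_0)\big),\qquad\|F\|\le Ce^{-\gamma t/2}\|u\|\,\|\xi_0'-\xi_0\| .
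\]
By Lemma \ref{gir}, the law of $Y_0$ starting from $(\xi_0,x)$ is absolutely continuous with respect to its law starting from $(\xi_0',x)$. For almost every starting point, $\kappa(Y_0)$ is a.s. equal to the value of $\bar\kappa$ at that point. So $\bar\kappa(\xi,x)$ depends a.e. only on $(P\xi,x)$, and \eqref{equi} becomes
\begin{equation}\label{equi2}
 \bar\kappa(v(1),X_1)=A_*\bar\kappa(v(0),X_0)\qquad\text{a.s.}
\end{equation}

\emph{Step 3.} Fix a starting point for which \eqref{equi2} holds a.s. On $[0,1]$, the force $F=P(\tilde u\cdot\nabla\tilde\xi)+\Gamma\tilde v$ makes $\tilde v=v(0)+Pw$. By Lemma \ref{gir}, \eqref{equi2} therefore holds for almost every path $v$ of this Brownian motion.

Consider a continuous path that starts from $v(0)$ and vanishes at time $1/2$. Let its velocity on $[1/2,1]$ be $(t-\frac12)(\sin(x_2-y_2),0)$, where $y=X_{1/2}$. During this time the particle rests at $y$. We perturb the path by smooth pulses that vanish at times $0$ and $1$.

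Pulses of the fields $(\sin(x_2-y_2),0)$ and $(0,\sin(x_1-y_1))$ do not move the particle. When concentrated near time $1$, they vary $A$ in the directions of the two elementary shears. A pulse of the second field near time $3/4$ gives the conjugate of the second shear by a nontrivial shear of the first kind. These three directions span $\mathfrak{sl}_2(\mathbb R)$. Pulses of the two corresponding cosine fields near time $1$ move $X_1$ in two independent directions.

We thus have five pulses $b_i$ such that $c\mapsto(X_1,A)(v+\sum c_ib_i)$ is a local diffeomorphism at $c=0$, for all $v$ in an open set of paths. By the Cameron-Martin and Fubini theorems, for some such $v$ the identity \eqref{equi2} holds for almost every $c$. Note that $v(1)$ does not depend on $c$. Fixing $X_1$, we find a set of matrices $A$ of positive Haar measure on which $A_*\bar\kappa(v(0),X_0)$ is constant. So the stabilizer of $\bar\kappa(v(0),X_0)$ has positive Haar measure, and it must be all of $SL_2(\mathbb R)$. But no probability measure on the projective line is invariant under this group. This proves \eqref{pos}. \qed

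In the next statement the damping and the viscosity in \eqref{lin} need not be those of the truncated system. This freedom and the field $u'$ are used only in Section 5.

\begin{proposition}\label{mix}
There are positive constants $K_0,\nu_0,s_0,\delta_1$ with the following property. Let $g(K_0)\ge\gamma/2$ and $0\le\nu\le\nu_0$. Let $\xi$ be a stationary solution of the truncated system with $\E\|\xi\|_\Gamma^2\le Q$, and let $\bar u$ be its velocity. Let $u'$ be adapted and jointly stationary with $\xi$, with $\E|u'|_W^{3/2}\le\delta_1$. Then, for $0<s\le s_0$, every solution of \eqref{lin} with $\mathcal F_0$-measurable initial datum satisfies
\begin{equation}\label{decay}
 \mathbb P\Big(\|\rho(t)\|_{-s}\le C_se^{-c_st}\|\rho(0)\|_{-s}\ \text{ for all }t\ge0\Big)\ge\frac9{10},
\end{equation}
where $C_s,c_s>0$ depend also on $s$.
\end{proposition}
\proof Put $\varepsilon=\lambda/(160Q)$ and $Z=\|\xi(0)\|_\Gamma^2$. Let $\E_0$ be the conditional expectation given $\mathcal F_0$. By \eqref{exp} there is $C_2$ such that, for small $s$ and all $T$,
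\begin{equation}\label{bad}
 \E_0\exp\Big(2s\int_0^T|\bar u|_W\,dt\Big)\le e^{sC_2(T+Z)} .
\end{equation}
Let $M^2=2(C_2+\lambda)/\varepsilon$. Fix $T\ge\max(1,2C_2/\varepsilon)$ so large that Proposition \ref{chaos} applies to data of norm at most $M\sqrt{2/\gamma}$. Then
\begin{equation}\label{bad2}
 C_2(T+Z)\le T(\varepsilon Z-\lambda)\qquad\text{if }Z>M^2 .
\end{equation}

For $K_0$ large and $\nu_0$ small, the symbol $a_0$ of Lemma \ref{path} satisfies $\E_0a_0\ge2\lambda T$ whenever $Z\le M^2$. Indeed, take a sequence of counterexamples with $K_0\to\infty$ and $\nu\to0$. Along a subsequence the dampings converge to an element of $\mathcal K$, and the points $(x,p)\in\T\times S^1$ converge. The initial data are bounded in $H^{-1}$, so we may assume that they converge in $H^{-2}$. By Fatou's lemma the limit has $H^0$ norm at most $M\sqrt{2/\gamma}$. Lemmas \ref{mom} and \ref{cont} then contradict Proposition \ref{chaos}.

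For $Z\le M^2$ we also have $|\E_0a_0|_*\le C$. Lemma \ref{pdo}(iii), applied to $(\lambda T)^{-1}\E_0a_0-1$, gives a constant $C_1$ such that
\[
 [\E_0a_0](f)+C_1\|f\|_{-1/2}^2\ge\lambda T\|f\|^2 .
\]
We use Lemma \ref{path} with this $C_1$, and we put $\Theta=\Xi\int_0^T|u'|_W\,dt$. For $s_0$ small we get
\begin{equation}\label{good}
 \E_0\big[e^{-s\Theta}\|\rho(T)\|_{-s}^2\big]\le(1-s\lambda T)\|\rho(0)\|_{-s}^2\qquad\text{if }Z\le M^2 .
\end{equation}
If $Z>M^2$ we use \eqref{crude}, \eqref{bad} and \eqref{bad2} instead. Let $Z_i$ and $\Theta_i$ be the shifts of $Z$ and $\Theta$ by the time $iT$. The two cases together show that
\[
 \frac{\|\rho(nT)\|_{-s}^2}{\|\rho(0)\|_{-s}^2}\,\exp\Big(s\sum_{i<n}(\lambda T-\varepsilon TZ_i-\Theta_i)\Big)
\]
is a supermartingale. By H\"older's inequality and Lemma \ref{mom}, $\E\Theta\le\lambda T/160$ if $\delta_1$ is small.

Each of the following statements holds for all $n$, with probability at least $39/40$:
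\begin{itemize}
\item the supermartingale is at most $40$;
\item $\varepsilon\sum_{i<n}Z_i\le\lambda n/4$;
\item $\sum_{i<n}\Theta_i\le\lambda Tn/4$;
\item $\int_{nT}^{(n+1)T}|u|_W\,dt\le C+\lambda Tn/8$.
\end{itemize}
The second and third follow from the maximal ergodic inequality. The fourth follows, for $C$ large, from Chebyshev's inequality with exponent $3/2$. When all four hold, \eqref{crude} gives $\|\rho(t)\|_{-s}^2\le Ce^{-s\lambda Tn/4}\|\rho(0)\|_{-s}^2$ for $nT\le t\le(n+1)T$. \qed

For a stationary solution with $\nu>0$, define operators $S_r$ on $P^\perp H^0$ by
\[
 \langle S_r\rho,\rho'\rangle=2\nu\int_r^\infty\langle U_{t,r}\rho,U_{t,r}\rho'\rangle_1\,dt .
\]
By \eqref{en}, $0\le S_r\le I$. The number $\langle S_r\rho,\rho\rangle$ is the part of the enstrophy of a perturbation $\rho$, present at time $r$, that is eventually destroyed by viscosity.

\begin{proposition}\label{surv}
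Assume $g(K_0)\ge\gamma/2$ and $\int_1^\infty g\,dr/r<\infty$. There is $K_1>N$, depending also on $g$, such that for $|k|\ge K_1$ and $0<\nu\le\nu_0$
\[
 \mathbb P\big(\langle S_0e_k,e_k\rangle\ge1/2\big)\ge9/10 .
\]
\end{proposition}
\proof Let $\rho(t)=U_{t,0}e_k$ and $s=s_0$. Since $\|\rho(t)\|\le e^{-\nu t}$, \eqref{en} gives
\[
 \langle S_0e_k,e_k\rangle=1-2\int_0^\infty\|\rho\|_\Gamma^2\,dt .
\]
For every $R\ge1$ we have $\|\rho\|_\Gamma^2\le\gamma R^{2s}\|\rho\|_{-s}^2+g(R)$. Take $R=|k|^{1/2}e^{c_st/(2s)}$. On the event \eqref{decay} we obtain
\[
 \int_0^\infty\|\rho\|_\Gamma^2\,dt\le C|k|^{-s}+C\int_{|k|^{1/2}}^\infty g(r)\frac{dr}r ,
\]
and this tends to zero as $|k|\to\infty$. \qed

We can now prove the main result.

\begin{theorem}\label{main}
Consider the truncated system with any $N\ge1$ and $\gamma>0$. Assume \eqref{hq}, and assume that $q_{k_0}>0$ for some $k_0$ with $|k_0|>N$. There is $K_0$ such that, for every $g$ satisfying \eqref{hg} and $g(K_0)\ge\gamma/2$, and for every choice of the invariant measures $\mu^\nu$,
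\begin{align*}
 \lim_{\nu\to0}\ \nu\int\|\nabla\xi\|^2d\mu^\nu(\xi)&=0&&\text{if }\ \int_1^\infty g(r)\frac{dr}r=\infty,\\
 \liminf_{\nu\to0}\ \nu\int\|\nabla\xi\|^2d\mu^\nu(\xi)&>0&&\text{if }\ \int_1^\infty g(r)\frac{dr}r<\infty .
\end{align*}
\end{theorem}
\proof The first statement follows from Proposition \ref{upper}. For the second, suppose that $\chi^\nu\to0$ along a sequence $\nu\to0$.

Choose $l_0\in\{\pm(1,0),\pm(0,1)\}$, not parallel to $k_0$, with $l_0\cdot k_0\ge0$. Put $k_j=k_0+jl_0$. Then $|k_j|>N$ for all $j\ge0$. Let $k_*$ be one of the $k_j$ with $|k_*|\ge K_1$. For $r\in[0,1]$ define
\[
 f_k(r)=\langle S_1U_{1,r}e_k,e_{k_*}\rangle\quad\text{if }|k|>N,\qquad f_k=0\quad\text{if }|k|\le N .
\]
We shall show that $f_{k_*}(1)$ vanishes in the limit, in contradiction with Proposition \ref{surv}.

\emph{Step 1.} Consider the functional of the path
\[
 \ell(\xi)=2\nu\int_1^\infty\langle\zeta(t),U_{t,1}e_{k_*}\rangle_1\,dt .
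\]
The integral converges a.s., because $U_{t,1}$ decays exponentially for fixed $\nu$. We claim that
\begin{equation}\label{ell}
 \E|\ell(\xi)|^2\le\chi^\nu/g(|k_*|).
\end{equation}
For $b\in L^2(0,L)$ let $z(t)=\int_0^tb(r)U_{t,r}e_{k_*}\,dr$. The energy identity for $z$ gives
\[
 2\int_0^L\D(z)\,dt\le2\int_0^L|b|\,|z_{k_*}|\,dt\le\frac{\|b\|_{L^2}^2}{2g(|k_*|)}+2\int_0^L\|z\|_\Gamma^2\,dt .
\]
So $2\nu\int_0^L\|z\|_1^2\,dt\le\|b\|_{L^2}^2/(2g(|k_*|))$. By duality,
\[
 \int_0^L\Big|2\nu\int_r^L\langle\zeta(t),U_{t,r}e_{k_*}\rangle_1\,dt\Big|^2dr\le\frac\nu{g(|k_*|)}\int_0^L\|\zeta\|_1^2\,dt .
\]
We take expectations, divide by $L$ and let $L\to\infty$. Stationarity and Fatou's lemma give \eqref{ell}.

\emph{Step 2.} Let $e$ be $\cos(k_0\cdot x)$ or $\sin(k_0\cdot x)$. Let $b\in L^2(0,1)$ be real and deterministic, extended by zero, and put $z(t)=\int_0^tb(r)U_{t,r}e\,dr$. The process $\tilde\xi=\xi+z$ has the same velocity as $\xi$. Hence
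\begin{equation}\label{shift}
 \ell(\tilde\xi)-\ell(\xi)=\int_0^1b(r)\langle S_1U_{1,r}e,e_{k_*}\rangle\,dr .
\end{equation}
Moreover $\tilde\xi$ solves the system with the additional force $F=be+P(u\cdot\nabla z)$. By stationarity and the second estimate in \eqref{en}, for every $L$
\begin{multline*}
 \int_0^L\E\|P(u(t)\cdot\nabla U_{t,0}e)\|^2dt\\
 =\E\sum_{|j|\le N}\int_0^L\big|\langle e,U_{L,r}^*P^\perp(u(L)\cdot\nabla e_j)\rangle\big|^2dr\le\frac{C\,\E\|u\|^2}{g(|k_0|)} .
\end{multline*}
So, by the Cauchy-Schwarz inequality in $r$, $\E\int_0^\infty\|F\|^2dt$ is bounded uniformly in $\nu$. By \eqref{ell} and \eqref{ent}, both $\ell(\xi)$ and $\ell(\tilde\xi)$ tend to zero in probability. Using \eqref{shift} for both choices of $e$, we get
\begin{equation}\label{zero}
 \int_0^1b(r)f_{k_0}(r)\,dr\longrightarrow0\qquad\text{in probability.}
\end{equation}

\emph{Step 3.} We have $|f_k|\le1$ and, for $|k|>N$,
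\begin{equation}\label{ode}
 f_k'=\big(g(|k|)+\nu|k|^2\big)f_k+\sum_{0<|l|\le N}\frac{l^\perp\cdot k}{|l|^2}\,v_l\,f_{k+l} .
\end{equation}
The time derivative of $v-Pw$ has norm at most $C(1+\|u\|)\|\xi\|_\Gamma$, so it is bounded in $L^2(0,1)$ in probability. Hence, along a subsequence, $(v,Pw,(f_k)_k)$ converges in law in a countable product of spaces $C([0,1])$. In the limit \eqref{ode} holds with $\nu=0$, and $v-Pw$ is absolutely continuous. By \eqref{zero}, $f_{k_0}\equiv0$.

We now use a pathwise argument, as in \cite{MP}, which does not require the $f_k$ to be adapted. If $f_{k_j}\equiv0$, then the sum in \eqref{ode} vanishes identically for $k=k_j$. The $f_k$ are Lipschitz, so the quadratic variation of this sum along dyadic partitions is
\[
 \sum_{0<|l|\le N}2q_l\frac{(l^\perp\cdot k_j)^2}{|l|^4}\int_0^1|f_{k_j+l}|^2dr .
\]
It must be zero, and $l_0^\perp\cdot k_j\ne0$. Therefore $f_{k_{j+1}}\equiv0$. By induction $f_{k_*}(1)=0$ a.s. But Proposition \ref{surv} gives $\mathbb P(f_{k_*}(1)\ge1/2)\ge9/10$, and this bound passes to the limit. \qed

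The enstrophy flux through the wave number $K$ is $\Pi^\nu(K)=\E\langle u\cdot\nabla\xi,P_K\xi\rangle$, where $\xi$ has law $\mu^\nu$.

\begin{corollary}\label{cor}
In the second case of Theorem \ref{main} there are $c,C>0$, depending also on $g$, such that for small $\nu$
\begin{gather*}
 c\log\frac1\nu\le\int\|\xi\|^2d\mu^\nu(\xi)\le C\log\frac1\nu,\\
 \Pi^\nu(K)\ge c\qquad\text{for }\ C\le K\le c\Big(\nu\log\frac1\nu\Big)^{-1/2}.
\end{gather*}
The family $\{\mu^\nu\}$ is tight in $H^{-2}$. Every limit $\mu^0$ as $\nu\to0$ violates the enstrophy balance: $\int\|\xi\|_\Gamma^2\,d\mu^0(\xi)<Q$.
\end{corollary}
\proof Let $s=1/\log(1/\nu)$, and keep the notation of the proof of Proposition \ref{mix}. Write $\zeta(T)=U_{T,0}\zeta(0)+\zeta'$. By \eqref{zeta} and Lemma \ref{mom}, all moments of $\|\zeta'\|_1$ and of the norm of $U_{T,0}$ on $H^{-1}$ are bounded. Also $\E\|\zeta(0)\|_{-1}^2\le Q/\gamma$. By stationarity,
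\[
 \E\|\zeta(0)\|_{-s}^2\le\E\|U_{T,0}\zeta(0)\|_{-s}^2+C .
\]
If $Z\le M^2$ we use \eqref{good}. If $Z>M^2$, then \eqref{crude}, \eqref{en}, \eqref{bad} and \eqref{bad2} give
\[
 \E_0\|U_{T,0}\zeta(0)\|_{-s}^2\le\|\zeta(0)\|_{-s}^2+sT(\varepsilon Z-\lambda)\|\zeta(0)\|^2 .
\]
Together with \eqref{bal} this yields
\[
 \lambda\E\|\zeta\|_{-s}^2\le\varepsilon\E\big[\|\xi\|_\Gamma^2\|\xi\|^2\big]+\frac Cs\le\frac{3\lambda}{160}\E\|\xi\|^2+\frac Cs .
\]
Splitting the modes at $|k|=\nu^{-1/2}$ gives $\E\|\xi\|^2\le3\E\|\zeta\|_{-s}^2+C$. The upper bound on the enstrophy follows.

It\^o's formula for $\|P_K\xi\|^2$ and \eqref{bal} give $|\Pi^\nu|\le Q$ and
\[
 \Pi^\nu(K)=\chi^\nu-\sum_{|k|>K}q_k+\E\|\xi-P_K\xi\|_\Gamma^2-\nu\E\|P_K\xi\|_1^2 .
\]
The last term is at most $C\nu K^2\log(1/\nu)$ in modulus. This proves the bound on the flux.

Next let $L=\frac13\log(1/\nu)$, and apply \eqref{weight} with $\phi_k=(1-L^{-1}\log|k|)_+$. Since $\|u\|\le C(1+\|\xi\|_\Gamma^2)$, \eqref{bal} gives
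\[
 \frac c2\le\frac1L\int_0^L\Pi^\nu(e^y)\,dy\le\frac CL\E\big[\|u\|\,\|\xi\|^2\big]\le\frac CL\E\|\xi\|^2 .
\]
The last two assertions follow from $\E\|\xi\|_{-1}^2\le Q/\gamma$ and Fatou's lemma. \qed

\begin{remark}
For $\Gamma=\gamma(-\Delta)^{-\theta}$ the condition $g(K_0)\ge\gamma/2$ holds for all small $\theta>0$. It also holds for $g(r)=\gamma(1+a\log r)^{-\beta}$ with $a$ small, and then the anomaly occurs exactly when $\beta>1$. We used the condition only to compare the system, over a finite time, with those of Proposition \ref{chaos}. We do not know whether it can be removed.
\end{remark}

\section{The Navier-Stokes-$\alpha$ equations}
If $m$ does not vanish, every change of the vorticity changes the velocity, and Step 2 in the proof of Theorem \ref{main} is not available. We replace it by a direct argument, for a special class of noises. The filters $m(r)=(1+\alpha^2r^2)^{-1}$ and $m(r)=e^{-\alpha^2r^2}$ satisfy the hypothesis below for all $\alpha>0$ and $\theta\in(0,1)$.

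\begin{theorem}\label{alpha}
Let $\Gamma=\gamma(-\Delta)^{-\theta}$ with $\gamma>0$ and $0<\theta<1$. Assume that $\sum m(|k|)^2|k|^{2\theta}<\infty$, and fix $q>0$. Let $q_k=q$ for $|k|=1$, let $q_k$ be constant on the annulus $K\le|k|\le2K$ with sum $\delta$ there, and let $q_k=0$ otherwise. If $\delta>0$ is small enough and $K\ge K(\delta)$, then, for every choice of the invariant measures of \eqref{eq},
\[
 \liminf_{\nu\to0}\ \nu\int\|\nabla\xi\|^2d\mu^\nu(\xi)\ge\frac\delta2 .
\]
\end{theorem}
\proof Take $N=1$ and write $v=P\xi$, $\zeta=P^\perp\xi$ for a stationary solution. Constants may now depend on $m$, $\theta$, $\gamma$ and $q$, but not on $\delta\le1$, $K$ or $\nu$.

\emph{Step 1.} We subtract \eqref{balE}, divided by $m(1)$, from the enstrophy balance. The resulting weights $1-m(|k|)/(m(1)|k|^2)$ vanish for $|k|=1$ and lie in $[1/2,1]$ otherwise. Hence $\E\|\zeta\|_\Gamma^2\le2\delta$.

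Let $z$ be the stationary solution of $dz+\gamma z\,dt=P\,dw$. Then
\[
 \frac d{dt}(v-z)+\gamma(v-z)=-\nu v-P(u\cdot\nabla\xi).
\]
The nonlinear term vanishes when $\zeta=0$, and $\|u\|_\theta\le C\|\xi\|_{-\theta}$. So $\|P(u\cdot\nabla\xi)\|\le C\|\xi\|_\Gamma\|\zeta\|_\Gamma$, and therefore $\E\|v-z\|\le C(\sqrt\delta+\nu)$.

Put $\bar u=m(1)\nabla^\perp\Delta^{-1}z$ and $u'=u-\bar u$. The hypothesis on $m$ gives $|u'|_W\le C(\|v-z\|+\|\zeta\|_\Gamma)$. Thus $\E|u'|_W\le C(\sqrt\delta+\nu)$ and $\E|u'|_W^2\le C$. By interpolation, $\E|u'|_W^{3/2}$ is small when $\delta$ and $\nu$ are small.

The process $m(1)z$ is a stationary solution of the truncated system with $N=1$, $\nu=0$, $g\equiv\gamma$ and noise $m(1)Pw$. Its velocity is $\bar u$. Hence Proposition \ref{mix} applies to \eqref{lin} with $\pi=I$, for small $\delta$ and $\nu$. We fix such a $\delta$ and an $s\le\min(s_0,\theta)$, and we write $c=c_s$.

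\emph{Step 2.} Let $\rho^n$ vanish for $t\le n$ and solve
\[
 d\rho^n+[u\cdot\nabla\rho^n+\Gamma\rho^n-\nu\Delta\rho^n]\,dt=\mathbf 1_{[n,n+1]}\,P^\perp dw .
\]
It\^o's formula for $\langle\xi,\rho^n\rangle$ gives
\begin{multline}\label{pair}
 \ell_n:=2\nu\int_n^\infty\langle\xi,\rho^n\rangle_1\,dt\\
 =2\delta+\int_n^{n+1}\langle\xi,P^\perp dw\rangle+\int_n^\infty\langle\rho^n,dw\rangle-2\int_n^\infty\langle\Gamma\xi,\rho^n\rangle\,dt .
\end{multline}
By \eqref{neg}, the process $\exp(-2s\int_n^t|u|_Wd\tau)\|\rho^n\|_{-s}^2$ has drift at most $2\delta K^{-2s}$. So $K^s\sup_{[n,n+1]}\|\rho^n\|_{-s}$ is bounded in probability. After time $n+1$ we use \eqref{decay}. Let $\tau_n$ be the first time $t\ge n$ at which the bound
\[
 \|\rho^n(t)\|_\Gamma\le K^{-s/2}e^{-c(t-n)}
\]
fails. We find $\mathbb P(\tau_n=\infty)\ge9/10-o(1)$. Here and below $o(1)$ refers to $K\to\infty$ and is uniform in $\nu$.

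On the annulus $q_k\le CK^{2\theta-2}g(|k|)$. So the first integral on the right of \eqref{pair} has variance $o(1)$. The other two, stopped at $\tau_n$, are $O(K^{-s/2})$ in $L^1$. Therefore, for large $K$, the event
\[
 G_n=\{\tau_n=\infty,\ \ell_n\ge1.9\,\delta\}
\]
has probability at least $0.85$.

\emph{Step 3.} It\^o's formula gives $2\E\int\D(\rho^n)\,dt\le2\delta$. For $j<n$ it gives
\[
 2\nu\int\langle\rho^j,\rho^n\rangle_1\,dt=\int_n^{n+1}\langle\rho^j,P^\perp dw\rangle-2\int_n^\infty\langle\Gamma\rho^j,\rho^n\rangle\,dt .
\]
Stopping at $\tau_j$, we see that the modulus of this expression has expectation at most $CK^{-s/2}e^{-c(n-j)}$ on $G_j$. So, for large $K$, the sum $R=\sum_{0\le n<L}\mathbf 1_{G_n}\rho^n$ satisfies
\[
 2\nu\,\E\int_0^\infty\|R\|_1^2\,dt\le2.1\,\delta L,\qquad2\nu\,\E\int_0^\infty\langle\xi,R\rangle_1\,dt\ge1.6\,\delta L .
\]
For fixed $\nu$, each $\rho^n$ decays at least like $e^{-\nu(t-n-1)}$ after time $n+1$. Hence the times $t\ge L$ contribute to the last integral an amount that is bounded independently of $L$. On $[0,L]$ we use the Cauchy-Schwarz inequality. Dividing by $L$ and letting $L\to\infty$, we get $(1.6\,\delta)^2\le2\chi^\nu\cdot2.1\,\delta$. Thus $\chi^\nu\ge\delta/2$. \qed

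\begin{remark}
In both theorems the mean energy $\E\|\xi\|_{-1}^2$ stays bounded, and $\nu\E\|\xi\|^2\le Q\sqrt{\nu/\gamma}$ by interpolation. So there is no anomalous dissipation of energy. Both proofs rely on the fact that $\|\xi\|_\Gamma$ controls the Lipschitz norm of $u$. This fails for $m\equiv1$, where the strain produced by the small scales has to be taken into account.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBP1} J. Bedrossian, A. Blumenthal, S. Punshon-Smith, Lagrangian chaos and scalar advection in stochastic fluid mechanics, \emph{J. Eur. Math. Soc.} 24 (2022).
\bibitem{BBP2} J. Bedrossian, A. Blumenthal, S. Punshon-Smith, The Batchelor spectrum of passive scalar turbulence in stochastic fluid mechanics at fixed Reynolds number, \emph{Comm. Pure Appl. Math.} 75 (2022).
\bibitem{BCPW} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, F. Weber, Sufficient conditions for dual cascade flux laws in the stochastic 2d Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 237 (2020).
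\bibitem{BFP} J. Bedrossian, P. Flynn, S. Punshon-Smith, Negative regularity mixing for random volume preserving diffeomorphisms, preprint (2024).
\bibitem{Ber} D. Bernard, Influence of friction on the direct cascade of the 2d forced turbulence, \emph{Europhys. Lett.} 50 (2000).
\bibitem{BF} H. Bessaih, B. Ferrario, Inviscid limit of stochastic damped 2D Navier-Stokes equations, \emph{Nonlinearity} 27 (2014); arXiv:1212.0509.
\bibitem{BK} A. Boritchev, S. Kuksin, \emph{One-Dimensional Turbulence and the Stochastic Burgers Equation}, Amer. Math. Soc., 2021.
\bibitem{CR} P. Constantin, F. Ramos, Inviscid limit for damped and driven incompressible Navier-Stokes equations in $\mathbb R^2$, \emph{Comm. Math. Phys.} 275 (2007).
\bibitem{Dud} E. Dudley, Necessary and sufficient conditions for Kolmogorov's flux laws on $\mathbb T^2$ and $\mathbb T^3$, arXiv:2305.05717.
\bibitem{EMS} W. E, J. C. Mattingly, Ya. Sinai, Gibbsian dynamics and ergodicity for the stochastically forced Navier-Stokes equation, \emph{Comm. Math. Phys.} 224 (2001).
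\bibitem{FHT} C. Foias, D. D. Holm, E. S. Titi, The Navier-Stokes-alpha model of fluid turbulence, \emph{Physica D} 152--153 (2001).
\bibitem{FGV} S. Friedlander, N. Glatt-Holtz, V. Vicol, Inviscid limits for a stochastically forced shell model of turbulent flow, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).
\bibitem{Kr} R. H. Kraichnan, Inertial ranges in two-dimensional turbulence, \emph{Phys. Fluids} 10 (1967).
\bibitem{KS} S. Kuksin, A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.
\bibitem{Ku} A. Kupiainen, Ergodicity of two dimensional turbulence, S\'eminaire Bourbaki, \emph{Ast\'erisque} 339 (2011).
\bibitem{Led} F. Ledrappier, Positivity of the exponent for stationary sequences of matrices, in \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986.
\bibitem{Leh} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
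\bibitem{MP} J. C. Mattingly, \'E. Pardoux, Malliavin calculus for the stochastic 2D Navier-Stokes equation, \emph{Comm. Pure Appl. Math.} 59 (2006).
\bibitem{Via} M. Viana, \emph{Lectures on Lyapunov Exponents}, Cambridge University Press, 2014.
\end{thebibliography}

\end{document}
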